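# Optimal excitation of knotted vortex lines in matter waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how completely a Bose–Einstein condensate can be converted into a state that carries the knotted vortex lines of a probe beam, using a $\Lambda$ transition with light shifts and spontaneous emission included. We give short resonant pulses after which the target state has exactly the nodal lines and the phase of the light. The fraction of atoms missed is asymptotically $\kappa\ln^2F/(2F)$, where $F$ is the probe fluence and $\kappa$ is a line integral along the knot. With the excited state adiabatically eliminated, we prove that this is optimal among all pulses of bounded detuning, including the first correction. In the full three-level dynamics, no pulse shape, control intensity or detuning gains more than a factor $9/2$.

## 1. Introduction

A complex wave in three dimensions typically vanishes along lines, around which its phase winds [1]. Such lines have been tied into knots in laser beams [2, 3], and paraxial fields containing each knot with up to eight crossings are known [4].

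In Bose–Einstein condensates (BECs), knotted vortex lines have been simulated [5, 6], and solutions with prescribed reconnections have been shown to exist [7]. Knotted spin textures have been created in the laboratory [8, 9].

Building on [10], Maucher, Gardiner and Hughes [11] proposed copying the vortex lines of a knotted probe $\mathcal E$ into a BEC with a Raman pulse. They justified the copy to first order in the pulse duration, and simulated a Hopf link and a trefoil. A related Raman proposal is [12].

As noted in [11], bright regions transfer their atoms back before dim regions have responded, and total conversion is impossible. Indeed, for atoms at rest their equations give a transferred amplitude of modulus $|\sin(A|\mathcal E|)|$, with $A$ proportional to the pulse area. Unwanted nodal surfaces appear once $A|\mathcal E|$ reaches $\pi$, and the converted fraction tends to $1/2$ for strong pulses.

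The usual remedy for back transfer is stimulated Raman adiabatic passage (STIRAP) [13], whose use for straight vortices has been simulated [14–16]. Optimal pulses in the presence of decay have been found for a single coupling strength [17, 18], and for robustness about a nominal strength [19]. A vortex poses a different problem, because the coupling takes every value down to zero and one pulse must serve all of them.

In this paper we solve that problem at large fluence. With the excited state eliminated and the detuning bounded, the smallest fraction of atoms that fails to reach the target state is

$$
\mathcal L_{\min}=\frac{\kappa\ln F}{2F}\Big[\ln F-2\ln\ln F+O(1)\Big]. \tag{1}
$$

It is attained by explicit pulses that reproduce the knot exactly (Theorems 1 and 2). Theorem 3 shows that the order $\ln^2F/F$ cannot be improved by any pulses in the full three-level model. The dark-state mechanism is standard. To our knowledge, the law (1), the lower bounds and the exact nodal statement are new.

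## 2. Model

### 2.1 Equations of motion for light–matter wave coupling

Two ground states $|a\rangle,|b\rangle$ are coupled to a state $|e\rangle$ with detuning $\Delta(t)$ and decay rate $\Gamma$. For $j=a,b$,

$$
i\hbar\partial_t\psi_j=\Big(-\frac{\hbar^2\nabla^2}{2m}+V+Ng_{ja}|\psi_a|^2+Ng_{jb}|\psi_b|^2\Big)\psi_j+\frac\hbar2\Omega_j^*\psi_e, \tag{2}
$$

$$
i\eta\,\partial_t\psi_e=\tfrac12(\Omega_a\psi_a+\Omega_b\psi_b)+(\Delta-i\Gamma/2)\psi_e. \tag{3}
$$

The value $\eta=1$ retains the internal dynamics of $|e\rangle$, while $\eta=0$ eliminates it adiabatically. Dropping light shifts and decay from the case $\eta=0$ gives the equations of [11], up to the convention for Rabi frequencies. Atoms that scatter a photon count as lost, and the cloud is optically thin.

The trap $V$ is harmonic and the interactions are repulsive. Initially $\psi_b=\eta\psi_e=0$, and $\psi_a=\psi_0$ is the positive ground state, with density $n=\psi_0^2$ of unit integral.

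As in [11], the control beam is a plane wave that co-propagates with the probe:

$$
\Omega_a=2c(t)\,\mathcal E(\mathbf r),\qquad \Omega_b=2d(t),\qquad \max|\mathcal E|=1 .
$$

The envelopes $c,d$ are arbitrary bounded complex functions on an interval $[0,T]$, and $\Delta$ is bounded and real. Any two-photon detuning is absorbed into the phase of $d$.

The resource that we limit is the probe fluence,

$$
\frac4\Gamma\int_0^T|c|^2dt\le F. \tag{4}
$$

The left side is the number of probe photons that cross one resonant cross-section at the brightest point.

### 2.2 Knotted light field

Let $\mathcal E$ be any nonzero finite superposition of Laguerre–Gaussian modes, such as those in [3, 11]. For the asymptotic statements we use two assumptions.

**(A1)** In some compact region $\mathcal R$, the zeros of $\mathcal E$ form a knot or link $\mathcal K$ that avoids the boundary, and $\nabla\mathrm{Re}\,\mathcal E\times\nabla\mathrm{Im}\,\mathcal E\neq0$ on $\mathcal K$.

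**(A2)** The rest of the cloud is illuminated, in the sense that $\int_{\mathbb R^3\setminus\mathcal R}n\,|\mathcal E|^{-2}d^3r<\infty$.

The lower bounds need only (A1). The geometry enters through

$$
\kappa=\pi\oint_{\mathcal K}\frac{n\,ds}{|\nabla\mathrm{Re}\,\mathcal E\times\nabla\mathrm{Im}\,\mathcal E|}. \tag{5}
$$

Let $\mu$ be the distribution of the amplitude $\lambda=|\mathcal E|$ among the atoms. By (A1) and the coarea formula, the atoms in $\mathcal R$ have a smooth distribution in the complex variable $\mathcal E$ near $0$, with density $\kappa/\pi$ at $0$. They therefore contribute $2\kappa\lambda(1+O(\lambda))\,d\lambda$ to $\mu$. Hence, for some $\lambda_1\in(0,1]$,

$$
d\mu\ge2\kappa(1-\lambda/\lambda_1)\,\lambda\,d\lambda\qquad\text{on }[0,\lambda_1]. \tag{6}
$$

If (A2) also holds, then

$$
d\mu\le2\kappa\lambda\,d\lambda+d\mu',\qquad\int\lambda^{-2}d\mu'<\infty. \tag{7}
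$$

### 2.3 Rescaling

We measure time in units of $1/\Gamma$ and length in oscillator lengths. The kinetic, trap and interaction terms in (2) then carry the factor $\epsilon=\omega/\Gamma$, where $\omega$ is the trap frequency. For the rubidium parameters of [11], $\epsilon\approx2\times10^{-6}$. We set $\epsilon=0$ for now and restore it in Section 3.4.

Write $\mathcal E=\lambda e^{i\vartheta}$ and $(\psi_a,\psi_b,\psi_e)=(a,\,be^{i\vartheta},\,pe^{i\vartheta})\psi_0$. Then

$$
i\dot a=\lambda\bar c\,p,\qquad i\dot b=\bar d\,p,\qquad i\eta\dot p=\lambda c\,a+d\,b+(\Delta-i/2)\,p, \tag{8}
$$

with $a(0)=1$ and $b(0)=\eta p(0)=0$. These equations imply

$$
|a|^2+|b|^2+\eta|p|^2+\int_0^t|p|^2dt'=1. \tag{9}
$$

The local and total fractions of atoms missed are

$$
\ell(\lambda)=1-|b(T)|^2,\qquad \mathcal L=\int\ell\,d\mu .
$$

By (9), $\ell$ is an upper bound for both $|a(T)|^2$ and $\int_0^T|p|^2dt$.

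## 3. Analytical investigation

### 3.1 Imprinting with exponential ramps

For $F\ge10$, put $x_0=\sqrt{\ln F/F}\le1/2$ and $q=\ln(1/x_0)$. For a rate $\nu>0$, choose $\Delta=0$ and

$$
c=c_0(1-x),\qquad d=c_0(x-x_0),\qquad x=e^{-\nu t},\qquad T=\frac q\nu,\qquad c_0^2=\frac{F}{4T}. \tag{10}
$$

These pulses satisfy (4). The probe starts at zero and the control ends at zero. In between, the exponential ramp spends equal time on each decade of $\lambda$.

**Theorem 1.** *Suppose that $\eta\nu\le1/\ln F$.*

*(i) The pulses (10) give $\ell(\lambda)\le C\ln F/(F\lambda^2)$ with an absolute constant $C$. In particular, $\mathcal L\to0$ as $F\to\infty$ for every beam. Under (A1) and (A2), $\mathcal L$ is at most the right side of (1).*

*(ii) If $\eta=0$, or if $\eta=1$ and $c_0\le1/5$, then*

$$
\psi_b(T)=-\chi(|\mathcal E|^2)\,\mathcal E\,\psi_0, \tag{11}
$$

*where $\chi$ is real analytic and strictly positive on $[0,1]$. Thus $\psi_b$ has exactly the zeros of the light and, up to a sign, exactly its phase.*

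*Proof of (i).* The amplitudes $a$, $b$ and $y=ip$ are real. For $\lambda>0$, write $\lambda c=\Omega\sin\theta$ and $d=\Omega\cos\theta$, so that $\theta$ increases from $0$ to $\pi/2$. Introduce the dark and bright amplitudes

$$
D=a\cos\theta-b\sin\theta,\qquad B=a\sin\theta+b\cos\theta .
$$

They obey

$$
\dot D=-\dot\theta B,\qquad\dot B=\dot\theta D-\Omega y,\qquad\eta\dot y=\Omega B-y/2, \tag{12}
$$

with $D(0)=1$, $B(0)=y(0)=0$ and $D(T)=-b(T)$.

Set $\varphi=\dot\theta/\Omega$. Using (12) and integrating by parts,

$$
\ell=1-D(T)^2\le2\,[1-D(T)]=2\int\varphi\,(\eta\dot y+y/2)\,dt=2\eta\varphi(T)y(T)+\int(\varphi-2\eta\dot\varphi)\,y\,dt .
$$

By (9), $\eta y(T)^2+\int y^2dt\le\ell$. The Cauchy–Schwarz inequality therefore gives

$$
\ell\le4\eta\varphi(T)^2+\int(\varphi-2\eta\dot\varphi)^2dt. \tag{13}
$$

For $\eta=0$, the right side is $I=\int\varphi^2dt$. This is the familiar adiabatic loss estimate (see, e.g., [20]), here obtained as a strict bound.

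For the pulses (10), $\varphi=\lambda c_0^2\nu x(1-x_0)/\Omega^3$. If $\lambda\ge x_0$, then

$$
\Omega\ge\frac{x_0c+d}{\sqrt2}\ge\frac{c_0x}{2\sqrt2},\qquad|\dot\Omega|\le\sqrt2\,c_0\nu x,
$$

so $|\dot\varphi|\le13\nu\varphi$. Since $\nu T\ge\ln2$, it also follows that $\varphi(T)^2\le C\nu I$. Thus (13) gives $\ell\le(1+C\eta\nu)I$ for $\lambda\ge x_0$.

To evaluate $I$, substitute $\rho=d/c$. Then $x=(\rho+x_0)/(1+\rho)$, and $\nu/c_0^2=4q/F$ gives

$$
I=\frac{4q\lambda^2}{F(1-x_0)^3}\int_0^\infty\frac{(\rho+x_0)(1+\rho)^3}{(\lambda^2+\rho^2)^3}\,d\rho
=\frac qF\left[\frac1{\lambda^2}+O\!\left(\frac1\lambda+\frac{x_0}{\lambda^3}\right)\right]. \tag{14}
$$

In the last step, $\lambda^2\int_0^\infty\rho^k(\lambda^2+\rho^2)^{-3}d\rho$ is a constant times $\lambda^{k-3}$ for $0\le k\le4$, and the constant is $1/4$ for $k=1$.

This proves the pointwise bound for $\lambda\ge x_0$. For $\lambda<x_0$ it follows from $\ell\le1$. Since $\mathcal E$ vanishes only on a set of volume zero, dominated convergence gives $\mathcal L\to0$.

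Finally, (7) gives $\mu([0,x_0])=O(x_0^2)=O(q/F)$. Integrating (14) over $[x_0,1]$ with (7), we obtain

$$
\mathcal L\le\frac{2\kappa q^2}{F}+O\!\left(\frac qF\right).
$$

Inserting $2q=\ln F-\ln\ln F$ gives the right side of (1). ∎

*Proof of (ii).* We first show that $y\ge0$ for as long as $D\ge0$.

For $\eta=0$, we have $y=2\Omega B$ and $\dot B=\dot\theta D-2\Omega^2B$, so $B\ge0$ and $y\ge0$.

For $\eta=1$, put $Z=B-4\Omega y$. Then

$$
\dot y=\Omega Z+(4\Omega^2-\tfrac12)\,y,\qquad
\dot Z=\dot\theta D-4\Omega^2Z+(\Omega-16\Omega^3-4\dot\Omega)\,y. \tag{15}
$$

Here $\Omega\le c_0\le1/5$. Moreover, $\dot\Omega\le\lambda c_0\nu$ and $\Omega\ge\lambda c_0/(2\sqrt2)$, so $\dot\Omega\le3\nu\Omega$. Since $\nu=4qc_0^2/F<0.03$, the last bracket in (15) is nonnegative. The source term and both off-diagonal coefficients in (15) are then nonnegative, so $y$ and $Z$ remain nonnegative.

In both cases $\dot b=-d\,y\le0$, and hence $b\le0$ and $B\le a\sin\theta$. Together with $y=2\Omega B$ or $y\le B/(4\Omega)$, this gives $\dot a=-\lambda cy\ge-C'a$ for a constant $C'$. So $a$ stays positive, and $D=a\cos\theta-b\sin\theta$ cannot vanish before $T$. Therefore $-b$ is nondecreasing on all of $[0,T]$.

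The equations for $(a,b/\lambda,y/\lambda)$ have coefficients that are polynomial in $\lambda^2$. Hence $\chi=-b(T)/\lambda$ is an entire function of $\lambda^2$. At small times, $-b/\lambda$ is a positive constant times $t^{2+\eta}(1+O(t))$, uniformly for $\lambda\in[0,1]$. By monotonicity, $\chi$ has a positive lower bound on $[0,1]$. ∎

### 3.2 Optimality with the excited state eliminated

We now allow arbitrary amplitude and phase modulation of both beams. This includes detuned Raman pulses, chirped pulses and composite sequences.

**Theorem 2.** *Assume (A1), $\eta=0$ and $|\Delta(t)|\le\Delta_0$. Put $\gamma=\sqrt{\Delta_0^2+1/4}$ and $M=8\gamma+2$. For every $F>1$, all pulses obeying (4) satisfy*

$$
\mathcal L\ge\frac{\kappa\ln F}{2F}\Big[\ln F-2\ln\ln F-2\ln(M/\lambda_1^2)-6\Big]. \tag{16}
$$

Together with Theorem 1, this establishes (1) under (A1) and (A2).

*Proof.* The idea is that the state must stay close to the dark state or else scatter photons. Let

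$$
\Omega^2=\lambda^2|c|^2+|d|^2,\qquad h=\lambda^2|c|^2|d|/\Omega^3,
$$

with $h=0$ if $\Omega=0$. By (8), the distance from $(a,b)$ to the complex line spanned by the dark vector $(d,-\lambda c)$ is

$$
|\lambda ca+db|/\Omega\le\gamma|p|/\Omega .
$$

On the unit ball, the function $|a||b|^2$ has Lipschitz constant less than $2$, and on the dark line it is at most $h$. Thus $|a||b|^2\le h+2\gamma|p|/\Omega$.

Equations (8) and (9) give $\frac d{dt}|b|^2\le2\lambda|c||p||a|$. Since $\lambda|c|\le\Omega$, we obtain

$$
\frac d{dt}|b|^4\le4\lambda|c||p|\,h+8\gamma|p|^2 .
$$

This also holds when $\Omega=0$, since then $p=0$. We integrate in time and use $|b(T)|^4\ge1-2\ell$ and $\int|p|^2dt\le\ell$:

$$
1\le4\int_0^T\lambda|c||p|\,h\,dt+M\ell(\lambda). \tag{17}
$$

For $k>0$, introduce the weight

$$
w(\lambda)=\max\Big(0,\ 1-\frac\lambda{\lambda_1}-\frac M{k\lambda^2}\Big),
$$

and note that

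$$
4w\lambda|c||p|h\le kw^2\lambda^2|p|^2+4|c|^2h^2/k .
$$

At each time, either $h\equiv0$ or the substitution $\xi=\lambda|c|/|d|$ gives

$$
\int_0^\infty h^2\frac{d\lambda}\lambda=\int_0^\infty\frac{\xi^3\,d\xi}{(1+\xi^2)^3}=\frac14 .
$$

Multiplying (17) by $w/\lambda$, integrating over $\lambda$ and using (4), we find

$$
\int w\,\frac{d\lambda}\lambda\le\int(k\lambda^2w^2+Mw)\,\ell\,\frac{d\lambda}\lambda+\frac F{4k}.
$$

On the support of $w$, we have $k\lambda^2w^2+Mw\le k\lambda^2(1-\lambda/\lambda_1)$. By (6), the integral on the right is therefore at most $k\mathcal L/(2\kappa)$.

The left side is at least $\ln(\lambda_1\sqrt{k/M})-3/2$. This follows by integrating over $[\sqrt{M/k},\lambda_1]$, and is trivial if that interval is empty. Hence

$$
\ln\big(\lambda_1\sqrt{k/M}\big)-\frac32\le\frac{k\mathcal L}{2\kappa}+\frac F{4k}.
$$

The choice $k=F/\ln F$ gives (16). ∎

### 3.3 Arbitrary pulses in the three-level model

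Very fast or very far-detuned pulses can leave the dark state without much scattering, so they need a different argument.

**Theorem 3.** *Assume (A1). There is an $F_0$, depending only on $\kappa$ and $\lambda_1$, such that for $F\ge F_0$ and $\eta\in\{0,1\}$, all pulses obeying (4) satisfy*

$$
\mathcal L\ge\frac{\kappa\ln^2F}{9F}. \tag{18}
$$

*No further restriction is placed on the duration, the control intensity or the detunings.*

*Proof.* We show that atoms in dim light cannot be converted while atoms in much brighter light remain in $|a\rangle$. The decades of $\lambda$ must therefore be converted one after another, and each has a cost.

**A length bounded by the loss.** Subscripts now denote the local probe amplitude. Put $\lambda_2=\lambda_1/100$ and

$$
\|\dot a\|^2=\int_0^{\lambda_2}|\dot a_\sigma|^2\,\frac{d\sigma}\sigma=|c|^2\int_0^{\lambda_2}|p_\sigma|^2\sigma\,d\sigma,\qquad S=\int_0^T\|\dot a\|\,dt .
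$$

The Cauchy–Schwarz inequality, (4) and (6) give

$$
S^2\le\frac F4\int_0^{\lambda_2}\ell(\sigma)\,\sigma\,d\sigma\le\frac{F\mathcal L}{7.92\,\kappa}. \tag{19}
$$

**An identity between two intensities.** Define

$$
G_{\lambda\sigma}=\bar b_\lambda b_\sigma+\eta\bar p_\lambda p_\sigma+\int_0^t\bar p_\lambda p_\sigma\,dt' .
$$

By (9) and Cauchy–Schwarz, $|G_{\lambda\sigma}|\le1$. On differentiating with (8), all terms containing $d$ or $\Delta$ cancel, leaving

$$
\dot G_{\lambda\sigma}=i\lambda\bar c\,\bar a_\lambda p_\sigma-i\sigma c\,\bar p_\lambda a_\sigma .
$$

Eliminating $p$ with the first equation of (8) gives an identity of Christoffel–Darboux type:

$$
a_\sigma\dot{\bar a}_\lambda=-\frac\lambda\sigma\,\dot G_{\lambda\sigma}-\frac{\lambda^2}{\sigma^2}\,\bar a_\lambda\dot a_\sigma. \tag{20}
$$

**One step of the conversion.** Divide $[0,T]$ into at most $1+2S/3$ consecutive intervals $[t_j,t_{j+1}]$, on each of which $\int\|\dot a\|dt\le3/2$. We claim that

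$$
|1-a_\lambda(t_j)|\le\beta_j\lambda\quad\text{for all }\lambda,\qquad\beta_j=487^j/\lambda_2. \tag{21}
$$

This is trivial at $t_0=0$. Assume it at $t_j$, and set $s=1/(108\beta_j)$, so that $e^4s\le\lambda_2$. Introduce the average $\langle f\rangle=\frac14\int_s^{e^4s}f\,d\sigma/\sigma$ and put

$$
A=\langle a_\sigma\rangle,\qquad H=\langle G_{\lambda\sigma}/\sigma\rangle,\qquad P=\langle\dot a_\sigma/\sigma^2\rangle .
$$

Averaging (20) gives

$$
A\,\dot{\bar a}_\lambda=-\lambda\dot H-\lambda^2\bar a_\lambda P, \tag{22}
$$

where

$$
|\dot A|\le\tfrac12\|\dot a\|,\qquad|H|\le\frac1{4s},\qquad|P|\le\frac{\|\dot a\|}{8s^2}.
$$

By (21), $|1-A(t_j)|\le\beta_js(e^4-1)/4\le1/8$. Let $\zeta(t)=\frac12\int_{t_j}^t\|\dot a\|dt'$, which is at most $3/4$ on the interval. Then $|A|\ge7/8-\zeta\ge1/8$ throughout, and consequently

$$
\int\frac{|\dot A|}{|A|^2}\,dt\le8-\frac87,\qquad\int\frac{|P|}{|A|}\,dt\le\frac{\ln7}{4s^2}\le\frac1{2s^2}.
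$$

Divide (22) by $A$ and integrate the $\dot H$ term by parts. For $\lambda\le s$ this gives

$$
|a_\lambda(t_{j+1})-a_\lambda(t_j)|\le\frac\lambda{4s}\Big[8+\frac87+\Big(8-\frac87\Big)\Big]+\frac{\lambda^2}{2s^2}\le\frac{9\lambda}{2s}=486\,\beta_j\lambda .
$$

For $\lambda>s$ the final bound is automatic, because $|a|\le1$. This proves (21).

**The unconverted core.** At time $T$, (21) holds with $\beta=487^{1+2S/3}/\lambda_2$. For $\lambda\le1/(2\beta)$ we then have $|a_\lambda(T)|\ge1/2$, and so $\ell\ge1/4$. By (6), $\mathcal L\ge\kappa/(17\beta^2)$. Since $\ln487<6.19$, it follows that

$$
S\ge0.12\ln(1/\mathcal L)-C(\kappa,\lambda_1).
$$

If (18) fails, then $\ln(1/\mathcal L)\ge(1-o(1))\ln F$. Equation (19) now gives $F\mathcal L\ge(0.114-o(1))\,\kappa\ln^2F$. As $0.114>1/9$, this is a contradiction for large $F$. ∎

### 3.4 Motion of the condensate

It remains to restore the kinetic energy, the trap and the interactions.

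**Proposition 4.** *Fix the pulses. As $\epsilon\to0$, the solution of (2) and (3) at time $T$ differs from the solution for $\epsilon=0$ by $O(\epsilon)$, in both $L^2$ and $C^1$. Hence $\mathcal L$ changes by $O(\epsilon)$. Under (A1) and the conditions of Theorem 1(ii), the zero set of $\psi_b(T)$ in $\mathcal R$ is, for small $\epsilon$, a link isotopic to $\mathcal K$ with no additional components.*

*Proof.* Let $\Psi$ collect $\psi_a,\psi_b$ and, if $\eta=1$, also $\psi_e$. The equations have the form

$$
i\partial_t\Psi=W(t,\mathbf r)\Psi+\epsilon\,[H_0\Psi+\mathcal G(\Psi)].
$$

Here $H_0$ is the oscillator Hamiltonian on the ground-state components and $\mathcal G$ is cubic. The matrix $W$ and all its spatial derivatives are bounded.

We work in the space $X$ with norm $\sum_{|\alpha|+|\alpha'|\le3}\|\mathbf r^{\alpha}\partial^{\alpha'}\Psi\|_{L^2}$. It is an algebra and embeds in $C^1$. The group $e^{-itH_0}$ is uniformly bounded on $X$, because this norm is equivalent to the graph norm of $H_0^{3/2}$ on each ground-state component.

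The ground state $\psi_0$ is a Schwartz function, and so is the solution $\Psi^0$ for $\epsilon=0$. The difference $\Xi=\Psi-\Psi^0$ obeys

$$
i\partial_t\Xi=\epsilon H_0\Xi+W\Xi+\epsilon\,[H_0\Psi^0+\mathcal G(\Psi)].
$$

While $\|\Xi\|_X\le1$, Duhamel's formula gives $\|\Xi(t)\|_X\le C\epsilon+C\int_0^t\|\Xi\|_X\,dt'$. For small $\epsilon$, Gronwall's inequality extends the solution to time $T$ with $\|\Xi\|_X=O(\epsilon)$.

By (11) and (A1), the zeros of $\psi_b^0(T)$ in $\mathcal R$ are transverse and lie in the interior. For small $\epsilon$, the same is true of every function on the straight segment from $\psi_b^0(T)$ to $\psi_b(T)$. Their zero sets give the required isotopy. ∎

## 4. Conclusions

We have shown that the beam arrangement of [11], driven with the ramps (10), copies the vortex lines of any knotted probe into a condensate, with a converted fraction tending to one. The obstruction to total conversion noted there takes the quantitative form (1).

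The squared logarithm has a simple origin. The number of decades of probe amplitude that must be converted grows as $\ln F$. They must share the fluence, so each loses a fraction of order $\ln F/F$ of the atoms. The knot enters the leading terms only through the line integral (5).

The constant $1/2$ in (1) is proved optimal for the eliminated model at bounded detuning. For unrestricted three-level pulses, we have shown only that the optimal constant lies between $1/9$ and $1/2$. For $\eta=1$, the efficiency estimate allows durations of order $\ln^2F/\Gamma$, whereas our proof of the exact form (11) requires $T\ge25F/(4\Gamma)$.

All statements concern pulses that are short compared with the atomic motion, and the constants in Proposition 4 depend on the pulses. Slow schemes in which the atoms move during the transfer [14, 21] are not subject to these bounds. Depletion of the probe and the later evolution of the knot have not been treated.
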